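\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rhat}{\hat{\mathbb{R}}}
\newcommand{\M}{\mathcal{M}_2(\mathbb{R})}
\newcommand{\Sym}{\mathcal{S}(\mathbb{R})}
\newcommand{\hR}{h_{\mathbb{R}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Non-monotonicity of entropy]{An elementary proof of the non-monotonicity of entropy for real quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filom and Pilgrim showed that every entropy value strictly between $\log\frac{1+\sqrt5}{2}$ and $\log(2)$ has a disconnected level set in the moduli space of real quadratic rational maps. We give a short proof of their theorem, for the same range of values, by estimating the entropy directly in the family $1-b/z-a/z^2$. The level sets are separated by an explicit curve of maps with a critical point of period three.
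\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Entropy is called \textit{monotonic} on a family of dynamical systems if its level sets, the \textit{isentropes}, are connected. Milnor conjectured that this holds for polynomial interval maps of a given degree and shape with only real critical points. The quadratic case can be found in \cite{MT88}, the cubic case in \cite{MTr00}, and the general case in \cite{BvS15}.

Rational maps behave differently. A quadratic rational map $f$ with real coefficients acts on the circle $\Rhat=\R\cup\{\infty\}$, and its \textit{real entropy}
$$
\hR(f):=\htop\left(f\restriction_{\Rhat}\right)
$$
defines a continuous function on the moduli space $\M\cong\R^2$ away from the symmetry locus $\Sym$; see \S\ref{background}. Filom \cite{Fil21} proved monotonicity in the region of $(-+-)$-bimodal maps and in part of the unimodal region. The unimodal case was completed by Gao \cite{Gao22} and by Bonifant, Milnor and Sutherland \cite{BMS20}. Filom also conjectured that monotonicity fails for bimodal maps of shape $(+-+)$, and this was confirmed by Filom and Pilgrim \cite{FP20}. Our purpose is to give an elementary proof of their result.

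\begin{theorem}[Filom--Pilgrim]\label{main}
Let $h'=\log\left(\frac{1+\sqrt5}{2}\right)$. For each $h\in(h',\log(2))$, the isentrope $\hR=h$ in $\M-\Sym$ is disconnected. So is its intersection with the $(+-+)$-bimodal region.
\end{theorem}

We keep the plan of \cite{FP20}: cut the moduli space along a curve on which $\hR\le h'$, find maps of entropy close to $\log(2)$ on both sides, and apply the intermediate value theorem. In \cite{FP20} the curve and the maps come from unbounded hyperbolic components. Their centers are constructed with Thurston's characterization of rational maps, and their limit points are located using a parametrization by Blaschke products and a multiplier estimate of Petersen. The curve is then completed with the help of a monotonicity theorem of Levin, Shen and van Strien.

None of these tools is needed here. We work throughout with the maps
\begin{equation}\label{family}
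f_{a,b}(z)=1-\frac{b}{z}-\frac{a}{z^2}\qquad(a>0,\ b\in\R).
\end{equation}
In \S\ref{construction} we show that the entropy is at most $h'$ when $b=1-a$, and that it approaches $\log(2)$ as $a\downarrow0$ when $b=2/3$ or $b=2$. In \S\ref{proof} we observe that the half-line $b=1-a$ becomes the graph of a continuous function $\R\to\R$ in the moduli plane, and the theorem follows. Beyond the definition and continuity of $\hR$, the only dynamical theorem we quote is the lap number formula of Misiurewicz and Szlenk.

The normal form \eqref{family} is well known; see for instance Kiwi and Rees \cite{KR13}. The maps $f_{a,1-a}$ form a real arc in the period three slice $V_3$ studied by Rees \cite{Ree09}. Curves defined by a periodic critical point, called \textit{bones}, are a standard tool for proving monotonicity \cite{MTr00,Fil21}. The degeneration of quadratic maps to M\"obius transformations is treated in \cite[\S4]{Mil93} and \cite{Eps00}. The covering relations behind our lower bound are modeled on the Markov partitions of the centers in \cite{FP20}; we obtain them by perturbing a M\"obius transformation, so no critically finite map has to be constructed.

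\section{Background on the Moduli Space and the Entropy of Interval Maps}\label{background}
Let $\mu_1,\mu_2,\mu_3$ be the multipliers of the fixed points of a quadratic rational map $f$. By \cite[\S\S3, 10]{Mil93}, the functions
$$
\sigma_1=\mu_1+\mu_2+\mu_3,\qquad \sigma_2=\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1
$$
identify the space $\M$ of M\"obius conjugacy classes $\langle f\rangle$ of real maps with $\R^2$. The \textit{symmetry locus} $\Sym$ consists of the classes with a non-trivial automorphism. These are represented by the maps $k(z+1/z)$, whose multipliers are $1/k$, $2k-1$, $2k-1$ \cite[\S5]{Mil93}. In particular, a map with three distinct multipliers does not lie on $\Sym$. Off this locus, all real representatives of a class have the same real entropy, and the resulting function
$$
\hR:\M-\Sym\rightarrow[0,\log(2)]
$$
is continuous; see \cite{Mis95} and \cite[\S2.3]{Fil21}.

The critical points of $f=f_{a,b}$ are $0$ and $c$, with critical values $\infty$ and $v$, where
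\begin{equation}\label{square}
c=-\frac{2a}{b},\qquad v=1+\frac{b^2}{4a},\qquad f(x)=v-a\left(\frac1x-\frac1c\right)^2
\end{equation}
(and $c=\infty$ if $b=0$). Thus $f(\Rhat)$ is the compact interval $J:=[-\infty,v]$, on which $f$ acts continuously with $f(0)=-\infty$ and $f(-\infty)=1$. We have $\hR(f)=\htop(f\restriction_J)$. If $b>0$, then $c<0<v$ and $f\restriction_J$ is bimodal of shape $(+-+)$.

We estimate entropy by counting itineraries. The following bounds are standard (see \cite{MS80,BGMY80}). For a finite directed graph, $\rho$ denotes the spectral radius of its adjacency matrix, which is the exponential growth rate of the number of paths.

\begin{lemma}\label{graphs}
Let $f$ be a continuous self-map of a compact interval $J$. Take finitely many pairwise disjoint subintervals of $J$ as the vertices of a directed graph.
\begin{enumerate}[\bfseries a.]
\item Suppose that the intervals are open, that they cover all but finitely many points of $J$, and that $f$ is strictly monotone on each. If $I\to I'$ is an edge whenever $f(I)\cap I'\neq\emptyset$, then $\htop(f)\le\log\rho$.
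\item Suppose that the intervals are compact. If $f(I)\supset I'$ for every edge $I\to I'$, then $\htop(f)\ge\log\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, for all but finitely many $x$ the itinerary of $x,f(x),\dots,f^{\circ(m-1)}(x)$ is a path with $m$ vertices. The points with a given itinerary form an interval on which $f^{\circ m}$ is monotone. So the number of laps (maximal monotone intervals) of $f^{\circ m}$ is at most the number of these paths. The bound follows from the formula $\htop(f)=\lim_{m}\frac1m\log\#\{\text{laps of }f^{\circ m}\}$ of \cite{MS80}.

In the second case, every path with $m$ vertices is the itinerary of some point. Choosing one point for each path gives an $(m,\delta)$-separated set, where $\delta>0$ is smaller than the gaps between the intervals.
\end{proof}

\section{Constructing Maps of Small and Large Entropy}\label{construction}
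We begin with the half-line $b=1-a$, on which the critical point $0$ has the periodic orbit $0\mapsto\infty\mapsto1\mapsto0$.

\begin{proposition}\label{small}
For every $a>0$ we have $\hR(f_{a,1-a})\le h'$.
\end{proposition}

\begin{proof}
For $f=f_{a,1-a}$ we have
$$
f(x)=\left(1-\frac1x\right)\left(1+\frac ax\right),\qquad c=\frac{2a}{a-1},\qquad v=\frac{(1+a)^2}{4a}.
$$
We shall cut $J=[-\infty,v]$ into at most five intervals of monotonicity and form the graph of Lemma \ref{graphs}.a. Its adjacency matrix will be block triangular. Two intervals $U,V$ will contribute a diagonal block bounded entrywise by $\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, a matrix of spectral radius $\frac{1+\sqrt5}{2}$. All other diagonal blocks will have spectral radius at most $1$. This gives the proposition.

\emph{The case $a<1$.} Here $c<0$. Put $u=\frac{1-a}{1+a}\in(0,1)$, so that $1-\frac1v=u^2$ and $1-\frac1u=c$. On $[-\infty,c]$ the map increases from $1$ to $v$. Moreover,
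\begin{align*}
0\le f(x)&\le u^2(1+a)=u(1-a)\le u &&\text{for }1\le x\le v,\\
f(x)&\le 1-\tfrac1x\le c &&\text{for }0<x\le u.
\end{align*}
Hence the only edges starting at $(-\infty,c)$, $(1,v)$ or $(0,u)$ are those of the cycle
$$
(-\infty,c)\to(1,v)\to(0,u)\to(-\infty,c).
$$
The remaining intervals are $U=(c,0)$ and $V=(u,1)$. There is no edge $V\to V$, because $f<0$ on $V$.

\emph{The case $a\ge1$.} Now $c\in(2,\infty]$. The interval $U=(-\infty,0)$ is mapped monotonically onto $(-\infty,1)$, and $V=(0,1)$ is mapped monotonically onto $U$. So the edges starting at these two intervals are $U\to U$, $U\to V$ and $V\to U$. If $v\le c$, we add the interval $(1,v)$, unless it is empty, and it contributes a $1\times1$ block. If $v>c$, we add $(1,c)$ and $(c,v)$. Since $vc^2>4v>a$, formula \eqref{square} gives
$$
v-f(v)=\frac{a}{vc^2}\cdot\frac{v-c}{v}\cdot(v-c)<v-c.
$$
As $f$ decreases on $[c,v]$, it maps this interval into itself. Thus $(1,c)$ and $(c,v)$ contribute two $1\times1$ blocks.
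\end{proof}

Next we let $a\downarrow0$. Away from the origin $f_{a,b}$ then converges to a M\"obius transformation, while a shrinking interval at the origin is stretched over all of $J$.

\begin{proposition}\label{large}
Let $b\in\{2/3,2\}$ and $h<\log(2)$. Then $\hR(f_{a,b})>h$ for all sufficiently small $a>0$.
\end{proposition}

\begin{proof}
Let $R(x)=1-b/x$, and consider the backward orbit of its pole:
$$
x_0=0,\qquad x_{k+1}=R^{-1}(x_k)=\frac{b}{1-x_k}.
$$
Like $b$, each $x_k$ is a fraction with even numerator and odd denominator, by induction. In particular $x_k\ne1$, so $x_{k+1}$ is finite and non-zero. Since $R^{-1}$ is injective and the orbit never returns to $0$, the points $x_k$ are distinct.

Fix $n$ with $\frac{n-1}{n}\log(2)>h$. Choose pairwise disjoint compact intervals $I_{n-1},\dots,I_0\subset\R$, in this order, such that $x_k\in\operatorname{int}I_k$ for all $k$ and $I_{k-1}\subset\operatorname{int}R(I_k)$ for $k\geq1$. As $a\downarrow0$, the maps $f=f_{a,b}$ converge to $R$ uniformly on $I_1\cup\dots\cup I_{n-1}$, while $c\uparrow0$ and $v\uparrow+\infty$. For small $a$, therefore, $I_0$ contains $[c,0]$, every $I_k$ lies in $J=f([c,0])$, and
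$$
f(I_0)\supset I_0\cup\dots\cup I_{n-1},\qquad f(I_k)\supset I_{k-1}\quad(1\le k<n).
$$
The corresponding graph has a first-return loop $I_0\to I_{j-1}\to\dots\to I_0$ of each length $j=1,\dots,n$. Concatenating these loops gives a different closed path of length $n$ at $I_0$ for each of the $2^{n-1}$ ways to write $n$ as an ordered sum of positive integers. Hence $\rho^n\ge2^{n-1}$, and Lemma \ref{graphs}.b yields $\hR(f)\ge\frac{n-1}{n}\log(2)>h$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}
It remains to locate the maps of \S\ref{construction} in the $(\sigma_1,\sigma_2)$-plane. The necessary calculation with multipliers is Lemma \ref{multipliers}, which follows the proof.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{multipliers},
$$
\sigma_1(f_{a,1-a})=a-5-\frac1a-\frac1{a^2}.
$$
This is an increasing homeomorphism from $(0,\infty)$ onto $\R$. Consequently the curve $L:=\{\langle f_{a,1-a}\rangle\}_{a>0}$ is the graph $\sigma_2=\ell(\sigma_1)$ of a continuous function $\ell:\R\to\R$. In other words, $L$ is the zero set of the continuous function
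$$
\Phi:=\sigma_2-\ell(\sigma_1)
$$
on $\M$. Fix $h\in(h',\log(2))$. By Proposition \ref{small}, $\Phi$ does not vanish on the isentrope $\hR=h$. To prove both assertions, it suffices to find $(+-+)$-bimodal maps on this isentrope at which $\Phi$ has opposite signs.

Applying Lemma \ref{multipliers} as $(a,1-a)\to(0,1)$, we get $\ell(s)/s\to-1$ as $s\to-\infty$. Applying it again with $b>1/4$ fixed and $a\downarrow0$, we find that at $\langle f_{a,b}\rangle$
$$
\sigma_1\to-\infty,\qquad \frac{\Phi}{\sigma_1}=\frac{\sigma_2}{\sigma_1}-\frac{\ell(\sigma_1)}{\sigma_1}\to\frac1b-1.
$$
So for small $a$, the function $\Phi$ is negative at $\langle f_{a,2/3}\rangle$ and positive at $\langle f_{a,2}\rangle$. By Proposition \ref{large}, both maps have entropy greater than $h$ when $a$ is small. They are joined by the path of $(+-+)$-bimodal classes
$$
\gamma(b)=\langle f_{a,b}\rangle,\qquad 2/3\le b\le2,
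$$
which avoids $\Sym$ for small $a$, by Lemma \ref{multipliers} and the compactness of $[2/3,2]$. Fix an $a$ with all these properties.

Let $b_-\le b_+$ be the first and last zeros of $\Phi\circ\gamma$. The continuous function $\hR\circ\gamma$ is at most $h'$ at $b_\pm$, and is greater than $h$ at $2/3$ and at $2$. It therefore takes the value $h$ in $(2/3,b_-)$, where $\Phi\circ\gamma<0$, and also in $(b_+,2)$, where $\Phi\circ\gamma>0$.
\end{proof}

\begin{lemma}\label{multipliers}
For the map $f_{a,b}$ we have
\begin{equation}\label{sigma1}
\sigma_1=-6-\frac{4b}{a}-\frac{b^3}{a^2}.
\end{equation}
If $b_0>1/4$ and $(a,b)\to(0,b_0)$ with $a>0$, then $\sigma_1\to-\infty$ and $\sigma_2/\sigma_1\to1/b_0-2$. Moreover, $\langle f_{a,b}\rangle\notin\Sym$ for all such $(a,b)$ sufficiently close to $(0,b_0)$.
\end{lemma}

\begin{proof}
The fixed points are the roots of $z^3-z^2+bz+a$. Their reciprocals $w_1,w_2,w_3$ are the roots of $aw^3+bw^2-w+1$, so $\sum w_j=-b/a$ and $\sum w_j^2=b^2/a^2+2/a$. The multipliers are
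$$
\mu_j=bw_j^2+2aw_j^3=2w_j-2-bw_j^2,
$$
and adding them gives \eqref{sigma1}. In particular $\sigma_1\to-\infty$ as $(a,b)\to(0,b_0)$.

In this limit, two of the fixed points tend to the non-real roots $\xi,\bar\xi$ of $z^2-z+b_0$. Their multipliers $\mu_1,\mu_2$ tend to $b_0/\xi^2=\bar\xi/\xi$ and to $\xi/\bar\xi$. These two numbers have product $1$ and sum $1/b_0-2\in(-2,2)$, so they are distinct. The third multiplier $\mu_3=\sigma_1-\mu_1-\mu_2$ tends to infinity. Hence the three multipliers are eventually distinct, and then $\langle f_{a,b}\rangle\notin\Sym$. Finally,
\[
\frac{\sigma_2}{\sigma_1}=(\mu_1+\mu_2)\frac{\mu_3}{\sigma_1}+\frac{\mu_1\mu_2}{\sigma_1}\to\frac1{b_0}-2.\qedhere
\]
\end{proof}

\begin{thebibliography}{BGMY80}

\bibitem[BGMY80]{BGMY80}
L.~Block, J.~Guckenheimer, M.~Misiurewicz, and L.-S. Young.
Periodic points and topological entropy of one-dimensional maps.
In \emph{Global theory of dynamical systems}, Lecture Notes in Math. 819, pages 18--34. Springer, 1980.

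\bibitem[BMS20]{BMS20}
A.~Bonifant, J.~Milnor, and S.~Sutherland.
The W.~Thurston algorithm for real quadratic rational maps.
arXiv:2009.10147, 2020.

\bibitem[BvS15]{BvS15}
H.~Bruin and S.~van Strien.
Monotonicity of entropy for real multimodal maps.
\emph{J. Amer. Math. Soc.}, 28:1--61, 2015.

\bibitem[Eps00]{Eps00}
A.~L. Epstein.
Bounded hyperbolic components of quadratic rational maps.
\emph{Ergodic Theory Dynam. Systems}, 20:727--748, 2000.

\bibitem[Fil21]{Fil21}
K.~Filom.
Monotonicity of entropy for real quadratic rational maps.
\emph{Nonlinearity}, 34, 2021. arXiv:1901.03458.

\bibitem[FP20]{FP20}
K.~Filom and K.~M. Pilgrim.
On the non-monotonicity of entropy for a class of real quadratic rational maps.
\emph{J. Mod. Dyn.}, 16:225--254, 2020. arXiv:1910.04705.

\bibitem[Gao22]{Gao22}
Y.~Gao.
Monotonicity of entropy for unimodal real quadratic rational maps.
\emph{Discrete Contin. Dyn. Syst.}, 42:5377--5386, 2022.

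\bibitem[KR13]{KR13}
J.~Kiwi and M.~Rees.
Counting hyperbolic components.
\emph{J. Lond. Math. Soc. (2)}, 88, 2013. arXiv:1003.6104.

\bibitem[Mil93]{Mil93}
J.~Milnor.
Geometry and dynamics of quadratic rational maps.
\emph{Experiment. Math.}, 2:37--83, 1993. With an appendix by the author and Tan Lei.

\bibitem[Mis95]{Mis95}
M.~Misiurewicz.
Continuity of entropy revisited.
In \emph{Dynamical systems and applications}, World Sci. Ser. Appl. Anal. 4, pages 495--503. World Scientific, 1995.

\bibitem[MS80]{MS80}
M.~Misiurewicz and W.~Szlenk.
Entropy of piecewise monotone mappings.
\emph{Studia Math.}, 67:45--63, 1980.

\bibitem[MT88]{MT88}
J.~Milnor and W.~Thurston.
On iterated maps of the interval.
In \emph{Dynamical systems}, Lecture Notes in Math. 1342, pages 465--563. Springer, 1988.

\bibitem[MTr00]{MTr00}
J.~Milnor and C.~Tresser.
On entropy and monotonicity for real cubic maps.
\emph{Comm. Math. Phys.}, 209:123--178, 2000.

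\bibitem[Ree09]{Ree09}
M.~Rees.
A fundamental domain for $V_3$.
arXiv:0904.0328, 2009.

\end{thebibliography}

\end{document}
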